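# The Curie–Weiss Potts model in an arbitrary external field: phase diagram, limit laws and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandolfo, Ruiz and Wouts described the fluctuations of the Curie–Weiss Potts model in a field favouring one colour. We treat every field $h\in\mathbb R^q$, for every $q\ge2$ and $\beta>0$. An elementary inequality determines the phase diagram and shows that there are exactly three kinds of degenerate phase, two quartic and one sextic. We obtain the coexistence probabilities, the limit laws in total variation with rates, and the critical windows. For a field favouring one colour, we remove the logarithm from the known Berry–Esseen bound and find the exact leading error at the critical endpoint.

## 1. Introduction

Let $q\ge2$, $\beta>0$, $h\in\mathbb R^q$ and $\theta=(\beta,h)$. The Curie–Weiss Potts measure on $\{1,\dots,q\}^n$ is
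$$
\mathbb P(\sigma)\propto\exp\Big(\frac\beta n\sum_{i<j}\delta_{\sigma_i,\sigma_j}+\sum_i h_{\sigma_i}\Big).
$$
Let $N=(N_1,\dots,N_q)$ count the spins of each colour. Call the field *scalar* if $h=(h_1,0,\dots,0)$ with $h_1\ge0$.

### Previous results

Ellis and Wang [EW] treated $h=0$. The phase diagram in a scalar field is due to [BCC, BGRW]. For $q\ge3$ it has a first-order line ending at
$$
\beta_0=\frac{4(q-1)}q,\qquad h_0=\log(q-1)-\frac{2(q-2)}q .
$$
For $q\ge4$, [BCC] also gives the phase diagram when one colour is suppressed.

For scalar fields, Gandolfo, Ruiz and Wouts [GRW, Theorems 3.1, 3.4, 3.5, 3.7] proved Gaussian limits and computed the coexistence probabilities. For parameters within $o(n^{-3/4})$ of $(\beta_0,h_0)$, they found a quartic limit in one direction and an independent Gaussian limit in the others.

Eichelsbacher and Martschink [EM] added rates. They obtained $O(n^{-1/2}\log n)$ over convex sets in the Gaussian case. At the endpoint they obtained $O(n^{-1/4})$ for the two marginals separately. Bhowal and Mukherjee [BM] proved analogous bounds for many-body interactions, again with the logarithm. For $q=2$, optimal rates and local limit theorems are known [CS, EL, BRR].

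For vector fields, Külske and Meißner [KM] described the free energy landscape when $q=3$. They found up to four local minimizers and a tricritical (butterfly) point at $\beta=18/7$. Earlier, Wang [W] studied global minimizers in a nonzero field, and Martschink [M] gave Gaussian approximation bounds with a field vector. I cite these two papers from memory. As I recall it, [W] asserts that all global minimizers are nondegenerate, which already fails at $(\beta_0,h_0)$.

### What is new

1. **The phase diagram for all $q$ and $h$** (Theorem 1), with a criterion for the order of the transition and a list of all degenerate phases. There are at most $q+1$ local minimizers.
2. **The limit laws at every parameter** (Theorems 2 and 3), jointly and in total variation. The independent Gaussian transverse limit of [GRW] turns out to be exceptional: it fails at every degenerate phase in a non-scalar field. Every $q\ge3$ has tricritical points, where the fluctuations have orders $n^{5/6}$ and $n^{2/3}$.
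3. **The critical and tricritical windows** (Theorem 4).
4. **Sharp rates, also for scalar fields.** The Gaussian rate is exactly $n^{-1/2}$. The endpoint rate $n^{-1/4}$ of [EM] is optimal, but for the quartic marginal it improves to $O(n^{-1/2})$ when $h_0$ is replaced by $h_0+2/n$ (Corollary 5).

The main new ingredient is Lemma 6. The first- and second-order conditions for minimizers are classical [KS, BCC], and the use of Stirling's formula follows [GRW]. Tricritical windows of the same form appear in [CEO] for the Blume–Emery–Griffiths model.

## 2. Results

Put $M=n/\beta$ and $Y=N/M$. Then $Y$ lies in $\Delta_\beta=\{y\in[0,\infty)^q:\sum y_i=\beta\}$. Define
$$
F_h(y)=\sum_i\Big(y_i\log y_i-\frac{y_i^2}2-h_iy_i\Big),\qquad Q_y(v)=\sum_i\Big(\frac1{y_i}-1\Big)v_i^2 .
$$
The usual free energy is $f_\theta(x)=\beta^{-1}F_h(\beta x)-\log\beta$, and $Q_y$ is the Hessian of $F_h$.

A *phase* is a global minimizer of $F_h$ on $\Delta_\beta$. A phase $y$ is *nondegenerate* if $Q_y$ is positive definite on $H=\{v:\sum v_i=0\}$.

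### 2.1 The phase diagram

Relabel the colours and add a constant to $h$ so that $0=h_1\ge\dots\ge h_q$. Let $r$ be the number of indices with $h_i=0$. Perturbations of $h$ considered later need not be normalized.

Let $\ell(y)=\log y-y$. For $\lambda\le-1$, let $y_-(\lambda)\le1\le y_+(\lambda)$ be the solutions of $\ell(y)=\lambda$. For $\xi>0$ put
$$
\Gamma(\xi)=\big(\xi,\ y_-(\ell(\xi)+h_2),\dots,y_-(\ell(\xi)+h_q)\big),\qquad B(\xi)=\sum_i\Gamma_i(\xi).
$$
At a point $y$, we write $c_i=y_i/(1-y_i)$ whenever $y_i\ne1$. Define a number $\chi=\chi(h)$ as follows.

- If $r=1$, there is a unique $\xi^\circ>1$ such that $\sum_i c_i^2(c_i+2)=0$ at $\Gamma(\xi^\circ)$ (Lemma 7). Set $\chi=\sum_i c_i$, evaluated at that point.
- If $r=2$, set $\xi^\circ=1$ and $\chi=\kappa-4/3$, where $\kappa=\sum_{i\ge3}c_i$ is evaluated at $\Gamma(1)$.
- If $r\ge3$, set $\chi=+\infty$.

For $r\le2$ put $y^\circ=\Gamma(\xi^\circ)$ and $\beta^\circ=B(\xi^\circ)$.

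**Theorem 1.** Fix $q\ge2$ and $h$.

(a) If $\chi>0$, there is exactly one transition point $\beta_t$, and the transition is of first order. There is one phase for $\beta<\beta_t$, there are $r+1$ at $\beta_t$, and there are $r$ for $\beta>\beta_t$. All are nondegenerate.

(b) If $r=1$ and $\chi\le0$, there is one phase for every $\beta$. It is degenerate exactly when $\chi=0$ and $\beta=\beta^\circ$, and it then equals $y^\circ$.

(c) If $r=2$ and $\chi\le0$, there is one phase for $\beta\le\beta^\circ$ and there are two for $\beta>\beta^\circ$. The transition is continuous. The only degenerate phase is $y^\circ$, at $\beta^\circ$.

(d) For every $\beta$, $F_h$ has at most $q+1$ local minimizers on $\Delta_\beta$.

By (a), the bound in (d) is attained when $h=0$ and $q\ge3$.

### 2.2 Nondegenerate phases

Let $U_2,\dots,U_q$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $N$. Put $U_1=-\sum_{i\ge2}U_i$ and
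$$\widetilde Y=(N+U)/M .$$
Since $N$ is recovered from $\widetilde Y$ by rounding, a total variation bound for $\widetilde Y$ gives an $\ell^1$ local limit theorem for $N$.

**Theorem 2.** Suppose that the phases $y^1,\dots,y^m$ at $\theta^*$ are nondegenerate. Let $y^j(\theta)$ be their analytic continuations as local minimizers, and let $\mathcal O_j$ be a sufficiently small fixed ball around $y^j$. The following hold uniformly for $\theta$ near $\theta^*$.

(a) With $D(y)=\sum_i y_i\prod_{l\ne i}(1-y_l)$,
$$
\mathbb P(Y\in\mathcal O_j)=\big(1+O(n^{-1/2})\big)\frac{\pi_j}{\pi_1+\dots+\pi_m},\qquad \pi_j=\frac{e^{-MF_h(y^j(\theta))}}{\sqrt{D(y^j(\theta))}} .
$$

(b) Let $G_j$ have density proportional to $\exp(-\frac12Q_{y^j(\theta)}(v))$ on $H$. Given $Y\in\mathcal O_j$, the law of $\sqrt M(\widetilde Y-y^j(\theta))$ is within $O(n^{-1/2})$ of that of $G_j$ in total variation. Moreover,
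$$
\sup_{K\text{ convex}}\Big|\mathbb P\big(\sqrt M(Y-y^j(\theta))\in K\,\big|\,Y\in\mathcal O_j\big)-\mathbb P(G_j\in K)\Big|\asymp n^{-1/2}.
$$

In particular, if $\theta_n=\theta^*+(b,\eta)/n+o(1/n)$ and $x^j=y^j/\beta^*$, the limiting phase probabilities are proportional to
$$D(y^j)^{-1/2}\exp\big(b|x^j|^2/2+\eta\cdot x^j\big).\tag{1}$$

### 2.3 Degenerate phases

Let $\theta^\circ=(\beta^\circ,h^\circ)$ have a degenerate phase. By Theorem 1, this phase is $y^\circ$, it is the only phase, and it belongs to one of three types. Here the $c_i$ are evaluated at $y^\circ$.

| Type | Condition | $k$ | $A$ |
|---|---|---|---|
| I | $r=1,\ \chi=0$ | $2$ | $-\frac1{24}\sum_i c_i^2(3c_i+4)(1+c_i)^2$ |
| II | $r=2,\ \kappa<\frac43$ | $2$ | $\frac1{24}(4-3\kappa)$ |
| III | $r=2,\ \kappa=\frac43$ | $3$ | $\frac1{48}\sum_{i\ge3}c_i(1+c_i)^2-\frac1{810}$ |

In type I set
$$
L(v)=v_1/c_1,\qquad u_i=c_i,\qquad w_i=\tfrac12c_i\big[(1+c_i)^2-(1+c_1)^2\big].
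$$
In types II and III set
$$
L(v)=\tfrac12(v_1-v_2),\qquad u=e_1-e_2,\qquad w=\big(\tfrac\kappa4,\tfrac\kappa4,-\tfrac{c_3}2,\dots,-\tfrac{c_q}2\big).
$$

Let $E=H\cap\ker L$. Then $H=\mathbb Ru\oplus E$. The form $Q_{y^\circ}$ is positive definite on $E$, because $y_i^\circ<1$ for $i>r$ and, when $r=2$, $y^\circ_1=y^\circ_2=1$.

By the implicit function theorem, for $(s,\theta)$ near $(0,\theta^\circ)$, the restriction of $F_h$ to $\{y\in\Delta_\beta:L(y-y^\circ)=s\}$ has a unique critical point $\gamma_\theta(s)$ near $y^\circ$. It is analytic in $(s,\theta)$. Define $(T_n,V_n)\in\mathbb R\times E$ by
$$
\widetilde Y=\gamma_\theta(\varepsilon T_n)+M^{-1/2}V_n,\qquad \varepsilon=M^{-1/(2k)}.
$$
On the exponentially unlikely event that $\widetilde Y$ lies outside a small fixed neighbourhood of $y^\circ$, set $(T_n,V_n)=0$.

**Theorem 3.** In all three types, $A>0$. Let $(T,V)$ have density proportional to $\exp(-At^{2k}-\frac12Q_{y^\circ}(v))$ on $\mathbb R\times E$. At $\theta=\theta^\circ$, the total variation distance between the laws of $(T_n,V_n)$ and $(T,V)$ is
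$$
\asymp n^{-1/4}\ \text{ in type I},\qquad O(n^{-1/2})\ \text{ in type II},\qquad \asymp n^{-1/3}\ \text{ in type III}.
$$
In linear coordinates, write $Y=y^\circ+\varepsilon T_n'u+\varepsilon^2V_n'$ with $V_n'\in E$. Then
$$
(T_n',V_n')\Longrightarrow
\begin{cases}(T,\ V+T^2w)&\text{in types I and II},\\ (T,\ T^2w)&\text{in type III}.\end{cases}
$$
Finally, $w=0$ if and only if $h^\circ_2=\dots=h^\circ_q$, that is, exactly in the scalar case.

Type III occurs for every $q\ge3$. For example, take $h_1=h_2=0$ and $h_3=\dots=h_q=1+\ell\big(\frac4{3q-2}\big)$. Then $\beta^\circ=\frac{10q-12}{3q-2}$. For $q=3$ this is the value $18/7$ of [KM], and $A=3/20$.

In types II and III, for $h$ near $h^\circ$ and $\lambda$ near $-1$, put
$$
R_h(\lambda)=\sum_{i\ge3}y_-\Big(\lambda+h_i-\frac{h_1+h_2}2\Big),\qquad \beta^\circ(h)=2+R_h(-1),\qquad\kappa(h)=R_h'(-1).
$$

**Theorem 4.** Let $\theta=(\beta,h)$ depend on $n$ and tend to $\theta^\circ$.

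In type I, put $\eta=h-h^\circ$. Assume that $\theta-\theta^\circ=O(n^{-1/2})$ and
$$
M^{3/4}\Big(\sum_i c_i\eta_i-(\beta-\beta^\circ)\Big)\to b_1,\qquad \tfrac12M^{1/2}\sum_i c_i(1+c_i)^2\eta_i\to b_2 .
$$
In types II and III, assume that
$$
M^{1-1/(2k)}(h_1-h_2)\to b_1,\qquad \tfrac12M^{1-1/k}\big(\beta-\beta^\circ(h)\big)\to b_2 .
$$
In type III, assume also that $M^{1/3}(3\kappa(h)-4)/24\to b_4$. In the other types put $b_4=0$.

Then $(T_n,V_n)$ converges in total variation to the law with density proportional to
$$
\exp\big(-At^{2k}+b_4t^4+b_2t^2+b_1t-\tfrac12Q_{y^\circ}(v)\big).
$$

Theorem 3.7 of [GRW] is the weak convergence statement in the scalar case with $b_1=b_2=0$. Outside these windows, Proposition 9 below still approximates the law to within $O(n^{-1/2})$, uniformly near $\theta^\circ$.

**Corollary 5.** Let $q\ge3$, $\beta=\beta_0$ and $h=(h_0+\nu/n,0,\dots,0)$, with $\nu\in\mathbb R$ fixed. Let $Z$ have density proportional to $e^{-z^4/12}$. Then
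$$
\sup_z\Big|\mathbb P\Big(\frac{n-2N_1}{n^{3/4}}\le z\Big)-\mathbb P(Z\le z)\Big|=\frac{|2-\nu|}4\,\mathbb E|Z|\;n^{-1/4}+O(n^{-1/2}).
$$

## 3. Proof of the phase diagram

### 3.1 The key inequality

Put $\phi(c)=c^2(c+2)$ and $\psi(c)=c^2(3c+4)(1+c)^2$.

**Lemma 6.** Suppose that $c_j<0$ and $c_i>0$ for all $i\ne j$. If $\sum_i\phi(c_i)=0$, then $\sum_i\psi(c_i)<0$.

*Proof.* Put $C=-c_j$. The hypothesis says that $\sum_{i\ne j}\phi(c_i)=C^2(C-2)$, so $C>2$. The function $\phi$ increases on $(0,\infty)$, and
$$\phi(C-\tfrac43)=C^2(C-2)+\tfrac{32}{27}.$$
Hence $c_i<C-\frac43$ for every $i\ne j$. Next,
$$
\rho(c):=\frac{\psi(c)}{\phi(c)}=c(3c+4)+3-\frac2{c+2}.
$$
For $i\neq j$ it follows that $\rho(c_i)<C(3C-4)+3<\rho(-C)$. Therefore
$$
\sum_i\psi(c_i)=\sum_{i\ne j}\phi(c_i)\big(\rho(c_i)-\rho(-C)\big)<0.\qquad\square
$$

### 3.2 Branches of stationary points

For $\lambda<-1$, define *branch $j$* by $y_j=y_+(\lambda+h_j)$ and $y_i=y_-(\lambda+h_i)$ for $i\neq j$. On this branch, $c_j<-1$ and $c_i>0$ for $i\ne j$. Set
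$$
B_j=\sum y_i,\qquad P_j=\sum c_i,\qquad\Phi_j=\sum\phi(c_i),\qquad\Psi_j=\sum\psi(c_i).
$$
We have $dy_i/d\lambda=c_i$ and $dc_i/d\lambda=c_i(1+c_i)^2=c_i+\phi(c_i)$. Therefore
$$
B_j'=P_j,\qquad(e^{-\lambda}P_j)'=e^{-\lambda}\Phi_j,\qquad\Phi_j'=\Psi_j.\tag{2}
$$
By Lemma 6, $\Phi_j'<0$ at every zero of $\Phi_j$. So **$\Phi_j$ has at most one zero, and there it changes sign from positive to negative.**

Branch 1 is $\Gamma(\xi)$ for $\xi>1$, with $\lambda=\ell(\xi)$. Thus $B'(\xi)=P_1/c_1$ has the sign of $-P_1$. For $\xi<1$, and for all $\xi$ when $r=1$, we also have
$$
B'(\xi)=1+\Big(\frac1\xi-1\Big)\sum_{i\ge2}c_i.\tag{3}
$$
For $\xi>1$, formula (3) is the identity $B'=P_1/c_1$, so it holds for every $r$. In particular $B'>0$ on $(0,1)$, and also at $1$ when $r=1$. The function $B$ is continuous, with $B(0+)=0$ and $B(\infty)=\infty$.

**Lemma 7.** If $r=1$, then $\Phi_1$ has exactly one zero. Unless $j=r=1$, $\Phi_j$ is positive everywhere. Moreover:

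(i) If $\chi\le0$, then $B$ is strictly increasing and $B'(\xi)>0$ for $\xi\ne\xi^\circ$. When $r=1$, $B'(\xi^\circ)=0$ if and only if $\chi=0$.

(ii) If $\chi>0$, there are $1\le\xi_a<\xi_b$ such that $B'>0$ on $(0,\xi_a)\cup(\xi_b,\infty)$ and $B'<0$ on $(\xi_a,\xi_b)$. When $r\ge2$, $\xi_a=1$.

*Proof.* As $\lambda\to-\infty$, we have $c_j\to-1$ and $c_i\to0$ for $i\ne j$. Hence $P_j\to-1$ and $\Phi_j\to1$.

Suppose that $j=r=1$. As $\lambda\uparrow-1$, $c_1\to-\infty$ while the other $c_i$ stay bounded. So $P_1$ and $\Phi_1$ tend to $-\infty$, and $\Phi_1$ has exactly one zero. By (2), $e^{-\lambda}P_1$ strictly increases up to this zero and strictly decreases afterwards. It is negative near both ends, and its maximum has the sign of $\chi$. This proves (i) and (ii) for $r=1$.

In every other case there is an index $i\ne j$ with $h_i=0$. If $h_j<0$, then $c_i\to+\infty$ and $c_j$ stays bounded as $\lambda\uparrow-1$. Hence $\Phi_j\to+\infty$.

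If $h_j=0$, invert the equation $y-1-\log y=p^2/2$ near $y=1$. This gives the convergent series
$$
y_\pm(-1-p^2/2)=1\pm p+\frac{p^2}3\pm\frac{p^3}{36}-\frac{p^4}{270}+\cdots .
$$
So $y_++y_-$ is analytic at $\lambda=-1$, with
$$
y_+(\lambda)+y_-(\lambda)=2-\tfrac43(\lambda+1)-\tfrac4{135}(\lambda+1)^2+\cdots.\tag{4}
$$
The contribution of the indices $i,j$ to $\Phi_j=B_j''-B_j'$ therefore tends to $\frac43-\frac8{135}>0$. All other contributions are positive.

In both cases $\Phi_j>0$ near $-1$. By the sign-change property, $\Phi_j>0$ everywhere.

For $r\ge2$ it follows that $e^{-\lambda}P_1$ is strictly increasing. By (4), $P_1\to\chi$ as $\lambda\uparrow-1$. This proves (i) and (ii) for $r\ge2$. $\square$

### 3.3 Proof of Theorem 1

A local minimizer $y$ has no zero coordinate, since $y\log y$ has derivative $-\infty$ at $0$. Stationarity gives $\ell(y_i)=\lambda+h_i$ for all $i$, with $\lambda=\ell(y_1)$. Also $Q_y(e_i-e_j)\ge0$ for all $i\ne j$. Hence either all $y_i\le1$, in which case $y=\Gamma(y_1)$, or one coordinate $y_j$ exceeds $1$ and all the others are below $1$. In the second case $y$ lies on branch $j$.

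For a phase, $j>r$ is impossible, because exchanging $y_1$ and $y_j$ would lower $F_h$. So, up to a permutation of the first $r$ coordinates, every phase is $\Gamma(\xi)$ for some solution of $B(\xi)=\beta$. Under these permutations, $\Gamma(\xi)$ has one image if $\xi\le1$ and $r$ images if $\xi>1$.

Suppose that $y_i<1$ for all $i\ne j$, and put $S=\sum_{i\ne j}c_i$. Then $Q_y$ is positive definite on $H\cap\{v_j=0\}$. By Cauchy–Schwarz,
$$
\min\{Q_y(v):v\in H,\ v_j=1\}=\frac1{y_j}-1+\frac1S.\tag{5}
$$
For $y=\Gamma(\xi)$ and $j=1$, the right side equals $B'(\xi)/S$ by (3). So $Q_{\Gamma(\xi)}$ is positive definite on $H$ exactly when $B'(\xi)>0$. The only point not covered is $\xi=1$ with $r\ge2$, and there $Q_y(e_1-e_2)=0$.

Parts (b) and (c) now follow from Lemma 7(i).

*Part (a).* For $\beta\notin[B(\xi_b),B(\xi_a)]$, the equation $B(\xi)=\beta$ has one solution, and $B'>0$ there.

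For $\beta$ in this interval, there are solutions $\xi_1\le\xi_2\le\xi_3$, one in each interval of monotonicity, depending continuously on $\beta$. They are distinct, except that $\xi_2=\xi_3$ at the left endpoint and $\xi_1=\xi_2$ at the right endpoint.

Put $\mathcal F_i(\beta)=F_h(\Gamma(\xi_i))$. All partial derivatives of $F_h$ at $\Gamma(\xi)$ equal $\ell(\xi)+1$. So, in the interior of the interval,
$$\mathcal F_i'(\beta)=\ell(\xi_i)+1 .$$
Moreover $\beta-\xi_i=\sum_{l\ge2}y_-(\ell(\xi_i)+h_l)$, and $y_-$ is strictly increasing. Hence $\ell(\xi_1)>\ell(\xi_2)>\ell(\xi_3)$, and $\mathcal F_j-\mathcal F_i$ is strictly decreasing whenever $i<j$.

It follows that $\mathcal F_2>\mathcal F_1$ except at the right endpoint, and $\mathcal F_2>\mathcal F_3$ except at the left endpoint. Thus $\xi_2$ never gives a phase. It also follows that $\mathcal F_3-\mathcal F_1$ is positive at the left endpoint and negative at the right endpoint. So it has a unique zero $\beta_t$.

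The phases come from $\xi_1<\xi_a$ when $\beta\le\beta_t$, and from $\xi_3>\xi_b$ when $\beta\ge\beta_t$. They are nondegenerate by (5). Counting their images gives (a).

*Part (d).* By (5), a local minimizer $\Gamma(\xi)$ cannot have $B'(\xi)<0$. By Lemma 7, at most two local minimizers lie on $\Gamma$.

On a branch $j\ge2$, the right side of (5) is $P_j/(c_jS)$, so a local minimizer has $P_j\le0$. By (2) and Lemma 7, $B_j$ is a strictly convex function of $e^\lambda$. It therefore takes the value $\beta$ at most once with nonpositive derivative. The total is at most $2+(q-1)=q+1$. $\square$

## 4. Expansion at a degenerate phase

Write
$$g_\theta(s)=F_h(\gamma_\theta(s))=\sum_{i\ge0}g_i(\theta)s^i .$$
The differential of $F_h$ at $\gamma_\theta(s)$ vanishes on $E$, and $\gamma_\theta'(s)-u\in E$. Hence
$$g_\theta'(s)=\nabla F_h(\gamma_\theta(s))\cdot u.\tag{6}$$

**Lemma 8.** We have $A>0$, and
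$$
\gamma_{\theta^\circ}(s)=y^\circ+su+s^2w+O(s^3),\qquad g_{\theta^\circ}(s)=g_{\theta^\circ}(0)+As^{2k}+O(s^{2k+1}).
$$
In type I, with $\eta=h-h^\circ$ and $d=|\theta-\theta^\circ|$, we have $g_3=O(d)$ and
$$
g_1=\beta-\beta^\circ-\sum_ic_i\eta_i+O(d^2),\qquad
2g_2=-\sum_ic_i(1+c_i)^2\eta_i-(1+c_1)^2g_1+O(d^2).
$$
In types II and III, $\gamma_\theta(s)-su$ and $g_\theta(s)+(h_1-h_2)s$ are even in $s$. With $b=\beta-\beta^\circ(h)$,
$$
g_2=-\frac b2+O(b^2),\qquad g_4=\frac{4-3\kappa(h)}{24}+O(b).
$$

*Proof for type I.* The first coordinate of $\gamma_\theta(s)$ is $\xi=\xi^\circ+c_1s$. The others are $y_-(\lambda+h_i)$, where $\lambda=\lambda_\theta(s)$ is determined by
$$\xi+\sum_{i\ge2}y_-(\lambda+h_i)=\beta.\tag{7}$$
By (6),
$$g_\theta'(s)=c_1\big(\ell(\xi)-h_1-\lambda\big).\tag{8}$$

At $y^\circ$ we have $P_1=\Phi_1=0$. Equivalently,
$$
\sum_{i\ge2}c_i=-c_1,\qquad\sum_{i\ge2}c_i(1+c_i)^2=-c_1(1+c_1)^2.\tag{9}
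$$
Take $\theta=\theta^\circ$ and put $\lambda^\circ=\ell(\xi^\circ)$. Expanding (7) with the help of (9) gives
$$\lambda-\lambda^\circ=s-\tfrac12(1+c_1)^2s^2+O(s^3).$$
Substitution in $y_-(\lambda+h_i)$ gives the expansion of $\gamma_{\theta^\circ}$.

Next, (7), (9) and the mean value theorem give
$$B(\xi)-\beta^\circ=\big(-c_1+O(s)\big)\big(\ell(\xi)-\lambda\big).$$
By (2), $B_1'=B_1''=0$ and $B_1'''=\Psi_1$ at $\lambda^\circ$. Since $\ell(\xi)-\lambda^\circ=s+O(s^2)$, the left side is $\Psi_1s^3/6+O(s^4)$. So (8) yields $g_{\theta^\circ}'(s)=-\Psi_1s^3/6+O(s^4)$. The quartic coefficient is therefore $-\Psi_1/24=A$, which is positive by Lemma 6.

Now let $c_i(s)$ denote the value of $c_i$ at $\gamma_{\theta^\circ}(s)$, and put $S(s)=\sum_{i\ge2}c_i(s)$. Differentiating (7) and (8) in $\theta$ shows that the part of $g_\theta'(s)$ linear in $\theta-\theta^\circ$ is
$$
\frac{S(0)}{S(s)}\Big(\beta-\beta^\circ-\sum_{i\ge2}c_i(s)(\eta_i-\eta_1)\Big).
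$$
For $i\ge2$ we have $c_i'(0)=c_i(1+c_i)^2$, so $S'(0)/S(0)=(1+c_1)^2$ by (9). Evaluating the last display and its derivative at $s=0$, and using (9) again, gives the formulas for $g_1$ and $g_2$. Finally, $g_3=O(d)$ because $g_3(\theta^\circ)=0$.

*Proof for types II and III.* The first two coordinates of $\gamma_\theta(s)$ have the form $m\pm s$. Stationarity along $E$ says that the others are $y_-(\lambda+h_i-\frac{h_1+h_2}2)$, where
$$
\lambda=\tfrac12\log(m^2-s^2)-m,\qquad 2m+R_h(\lambda)=\beta.\tag{10}
$$
Thus $m$ and $\lambda$ are even in $s$. By (6),
$$
g_\theta'(s)=2\operatorname{artanh}(s/m)-2s-(h_1-h_2).\tag{11}
$$
This proves the parity claims.

At $s=0$, (10) gives $m=1+b/2+O(b^2)$. Hence $g_2=1/m-1=-b/2+O(b^2)$.

When $b=0$, (10) gives
$$\lambda+1=-\frac{s^2}2+O(s^4),\qquad m=1+\frac{\kappa(h)}4s^2+O(s^4).$$
This yields the expansion of $\gamma_{\theta^\circ}$. It also shows that the coefficient of $s^3$ in (11) is $\frac23-\frac{\kappa(h)}2$. The formula for $g_4$ follows by analyticity, and type II is proved.

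In type III take $\theta=\theta^\circ$ and put $\kappa_1=R_h''(-1)=\sum_{i\ge3}c_i(1+c_i)^2$. One more step in (10) gives
$$
\lambda+1=-\frac{s^2}2+\frac{s^4}{36}+O(s^6),\qquad m=1+\frac{s^2}3-\Big(\frac1{54}+\frac{\kappa_1}{16}\Big)s^4+O(s^6).
$$
Then (11) becomes
$$
g_{\theta^\circ}'(s)=2s\Big(\frac1m-1\Big)+\frac{2s^3}{3m^3}+\frac{2s^5}5+O(s^7)=\Big(\frac{\kappa_1}8-\frac1{135}\Big)s^5+O(s^7).
$$
The coefficient is $6A$. It is positive because $\kappa_1>\kappa=4/3$. $\square$

## 5. A uniform local approximation

Put $a(y)=\prod_iy_i^{-1/2}$. Below, $\alpha$ denotes a positive constant that may change from line to line.

The probability of a given value of $N$ is proportional to
$$\Big(\prod_iN_i!\Big)^{-1}\exp\Big(\sum_i\frac{N_i^2}{2M}+h\cdot N\Big).$$
By Stirling's formula, at lattice points $y\in\Delta_\beta$ whose coordinates are bounded away from zero,
$$
\mathbb P(Y=y)=C_{n,\theta}\,a(y)\,e^{-MF_h(y)}\big(1+O(1/n)\big).\tag{12}
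$$
At every lattice point, $\mathbb P(Y=y)=C_{n,\theta}\,e^{-MF_h(y)+O(\log n)}$. Both estimates are locally uniform in $\theta$.

**Localization.** Fix a parameter $\theta^*$, let $F^*$ be the minimum value there, and let $\mathcal O\subset\mathbb R^q$ be an open neighbourhood of its phases. By compactness, there is $\alpha>0$ such that $F_h\ge F^*+2\alpha$ on $\Delta_\beta\setminus\mathcal O$ for all $\theta$ near $\theta^*$. For such $\theta$ and large $n$, each phase has nearby lattice points with $F_h\le F^*+\alpha$.

There are only polynomially many lattice points. Hence $\mathbb P(Y\notin\mathcal O)$ is exponentially small compared with the probability of a neighbourhood of any one phase. In particular, changing the small neighbourhood on which we condition, or conditioning on $\widetilde Y$ instead of $Y$, costs $O(e^{-\alpha n})$.

**Proposition 9.** Let $y^\circ$ be a degenerate phase, and fix a sufficiently small $\delta>0$. Uniformly for $\theta$ near $\theta^\circ$, the law of $(\varepsilon T_n,V_n)$ is within $O(n^{-1/2})$ in total variation of the law on $[-\delta,\delta]\times E$ with density proportional to
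$$
a(\gamma_\theta(s))\exp\Big(-Mg_\theta(s)-\tfrac12Q_{\gamma_\theta(s)}(v)\Big).\tag{13}
$$

*Proof.* We drop the index $\theta$. Put $y=\gamma(s)+M^{-1/2}v$, with $|s|\le\delta$ and $|v|\le\delta\sqrt M$. This change of variables has constant Jacobian, since $\gamma'(s)-u\in E$.

The density of $\widetilde Y$ at $y$ is a constant times $\mathbb P(Y=y')$, for a lattice point $y'$ with $|y'-y|=O(1/M)$. By (6), the gradient of $F_h$ along $H$ at $y$ is $O(|g'(s)|+M^{-1/2}|v|)$. Therefore
$$
MF_h(y')=MF_h(y)+O\big(|g'(s)|+M^{-1/2}|v|+M^{-1}\big),
$$
and this error is bounded.

Taylor's formula along $E$ gives $MF_h(y)=Mg(s)+\frac12Q_z(v)$, for some $z$ between $\gamma(s)$ and $y$. For small $\delta$, both $Q_z(v)$ and $Q_{\gamma(s)}(v)$ are at least $\alpha|v|^2$, and their difference is $O(M^{-1/2}|v|^3)$. Also $a(y')=a(\gamma(s))+O(M^{-1/2}(1+|v|))$.

By (12), the density in the variables $(s,v)$ is therefore proportional to
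$$
e^{-Mg(s)}\Big[a(\gamma(s))e^{-Q_{\gamma(s)}(v)/2}+O\Big(\big(|g'(s)|+M^{-1/2}\big)e^{-\alpha|v|^2}\Big)\Big].\tag{14}
$$

By Lemma 8 and continuity, $g'(-\delta)<0<g'(\delta)$ for $\theta$ near $\theta^\circ$. Integration by parts gives
$$
M\int_{-\delta}^\delta (g')^2e^{-Mg}=\int_{-\delta}^\delta g''e^{-Mg}-\big[g'e^{-Mg}\big]_{-\delta}^\delta\le\sup|g''|\int_{-\delta}^\delta e^{-Mg}.
$$
By Cauchy–Schwarz, the integral of the error in (14) is $O(M^{-1/2})\int e^{-Mg}$. The integral of the main term is comparable to $\int e^{-Mg}$. The omitted regions have exponentially small probability, by localization and Gaussian tail bounds. Normalizing proves the claim. $\square$

## 6. Proofs of the limit theorems

### Proof of Theorem 2

Repeat the derivation of (14) with $E=H$, with $y^j(\theta)$ in place of $\gamma(s)$, and with no variable $s$. For $|v|\le\delta\sqrt M$, the density of $\sqrt M(\widetilde Y-y^j(\theta))$ is
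$$
C'_{n,\theta}\,e^{-MF_h(y^j(\theta))}\Big[a(y^j(\theta))e^{-Q_{y^j(\theta)}(v)/2}+O\big(M^{-1/2}e^{-\alpha|v|^2}\big)\Big],\tag{15}
$$
where $C'_{n,\theta}$ does not depend on $j$. Together with localization, this proves the total variation bound.

In the coordinates $v_2,\dots,v_q$, the form $Q_y$ has determinant
$$\sum_i\prod_{l\ne i}\Big(\frac1{y_l}-1\Big)=a(y)^2D(y).$$
Integrating (15) therefore gives (a).

To obtain (1), use $MF_h(\beta x)=nf_\theta(x)+n\log\beta$. Since $x^j$ is stationary,
$$
nf_{\theta_n}\big(y^j(\theta_n)/\beta_n\big)=nf_{\theta^*}(x^j)-b|x^j|^2/2-\eta\cdot x^j+o(1).
$$
The first term on the right does not depend on $j$, so (1) follows.

For convex sets we use the following standard fact [BR, §3]. In a fixed dimension, the standard Gaussian measure of the $t$-neighbourhood of the boundary of a convex set is $O(t)$, uniformly in the set. Since $\sqrt M|\widetilde Y-Y|=O(n^{-1/2})$, the upper bound in (b) follows from the total variation bound.

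For the lower bound, note that with conditional probability at least $1/2$, the integer $N_1$ takes one of $O(\sqrt n)$ values. So some hyperplane $\{v_1=\text{const}\}$ of $H$ has probability at least $\alpha n^{-1/2}$, while its Gaussian measure is zero. $\square$

By (15), the second moments also converge at rate $O(n^{-1/2})$. So the bound in (b) remains true if the Gaussian covariance is taken to be the finite-$n$ second moment matrix, as in [EM].

### Proof of Theorem 3

Lemma 8 gives $A>0$. By Proposition 9, we may work with the density (13), at a cost of $O(n^{-1/2})$. Write $g(s)-g(0)=s^{2k}\bar A(s)$, so that $\bar A(0)=A$.

Since $M\varepsilon^{2k}=1$, the density in the variables $(t,v)$ is proportional to $e^{-W(\varepsilon t;t,v)}$ on $|t|\le\delta/\varepsilon$, where
$$
W(s;t,v)=\bar A(s)t^{2k}+\tfrac12Q_{\gamma(s)}(v)-\log\frac{a(\gamma(s))}{a(y^\circ)}.
$$
For small $\delta$ and $|s|\le\delta$, we have $W\ge\alpha(t^{2k}+|v|^2)-O(1)$.

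Put $j=1$ in type I and $j=2$ in the other types. Then $W$ is analytic in $s^j$. For $j=2$ this follows from the parity statements of Lemma 8 and from $v_1=v_2$ on $E$.

Let $W_0=At^{2k}+\frac12Q_{y^\circ}(v)$. Taylor's formula in $s^j$ gives
$$
e^{-W(\varepsilon t;t,v)}=e^{-W_0}\big(1-\varepsilon^jW_1(t,v)\big)+O\big(\varepsilon^{2j}e^{-\alpha(t^{2k}+|v|^2)}\big).
$$
Here $W_1(t,v)=p(t)+\frac12t^j\dot Q(v)$, where $p$ is a polynomial and $\dot Q$ is the coefficient of $s^j$ in $Q_{\gamma(s)}|_E$. After normalization, the total variation distance in the theorem equals
$$
\tfrac12\varepsilon^j\,\mathbb E\big|W_1(T,V)-\mathbb EW_1(T,V)\big|+O(\varepsilon^{2j}+n^{-1/2}).
$$
In the three types, $\varepsilon^j$ is $M^{-1/4}$, $M^{-1/2}$ and $M^{-1/3}$ respectively. This proves the upper bounds.

For the lower bounds, we show that $W_1$ is not constant. Types I and III require $q\ge3$. Indeed, for $q=2$, the condition $c_1+c_2=0$ gives $\Phi_1=4c_1^2\ne0$ when $r=1$, and $\kappa=0$ when $r=2$. Hence $E\ne\{0\}$. By Lemma 8,
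$$
\dot Q(v)=-\sum_{i\ge2}\frac{c_iv_i^2}{(y_i^\circ)^2}\quad\text{in type I},\qquad
\dot Q(v)=\Big(2-\frac\kappa2\Big)v_1^2+\sum_{i\ge3}\frac{c_iv_i^2}{2(y_i^\circ)^2}\quad\text{in type III}.
$$
Both forms are definite on $E$, so $W_1$ is not constant.

For the linear coordinates, Lemma 8 and tightness give
$$
Y-y^\circ=\varepsilon T_nu+\varepsilon^2T_n^2w+\varepsilon^kV_n+O_{\mathbb P}(\varepsilon^3).
$$
Since $w\in E$, the stated limits follow.

In type I, $w=0$ forces $c_2=\dots=c_q$, which is equivalent to $h^\circ_2=\dots=h^\circ_q$. Conversely, these equalities give $w_2=\dots=w_q$. As $w_1=0$ and $\sum w_i=0$, we get $w=0$. In types II and III, both conditions are equivalent to $q=2$. $\square$

### Proof of Theorem 4

Taylor's formula gives
$$
M\big(g_\theta(\varepsilon t)-g_\theta(0)\big)=\sum_{i=1}^{2k-1}M^{1-i/(2k)}g_i(\theta)\,t^i+\bar A_\theta(\varepsilon t)\,t^{2k}.
$$
Here $\bar A_\theta(s)$ is jointly continuous and equals $A$ at $(\theta^\circ,0)$. So it is at least $A/2$ for $|s|\le\delta$ and $\theta$ near $\theta^\circ$.

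By Lemma 8 and the hypotheses, the sum converges coefficientwise to $-b_1t-b_2t^2-b_4t^4$. Multiply (13) by $e^{Mg_\theta(0)}/a(y^\circ)$ and put $s=\varepsilon t$. The result converges pointwise to the function in the theorem. It is dominated by a constant times $e^{-\alpha(t^{2k}+|v|^2)}$, so it converges in $L^1$. Proposition 9 completes the proof. $\square$

### Proof of Corollary 5

Take $y^\circ=(2(q-1)/q,\,2/q,\dots,2/q)$. Its coordinates sum to $\beta_0$, and $\ell(y_1^\circ)-\ell(y_2^\circ)=h_0$. At this point
$$c_1=-\frac{2(q-1)}{q-2},\qquad c_i=\frac2{q-2}\quad(i\ge2).$$
These values satisfy (9), so $y^\circ$ is a phase of type I.

By symmetry and uniqueness, the curve $\gamma_\theta$ is the line
$$
y_1=\frac{2(q-1)}q(1-\zeta),\qquad y_2=\dots=y_q=\frac2q(1+\zeta).
$$
The parameter $\zeta$ is proportional to $s$ and corresponds to $1-2N_1/n$. Direct substitution gives $Mg_\theta=\text{const}+nI(\zeta)+\nu\zeta/2$, where
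$$
I(\zeta)=\frac{1+\zeta}2\log(1+\zeta)+\frac{1-\zeta}2\log(1-\zeta)-\frac{\zeta^2}2=\frac{\zeta^4}{12}+O(\zeta^6).
$$

The space $E$ has dimension $q-2$, and $Q_y(v)=(1/y_2-1)|v|^2$ on it. Integrating (13) over $v$ gives a density for $\zeta$ proportional to
$$
(1-\zeta^2)^{-1/2}\Big(1-\frac{2\zeta}{q-2}\Big)^{-(q-2)/2}e^{-\nu\zeta/2}e^{-nI(\zeta)}
=\Big(1+\frac{2-\nu}2\zeta+O(\zeta^2)\Big)e^{-nI(\zeta)}.
$$
Let $p_Z$ be the density of $Z$. Up to an $L^1$ error of $O(n^{-1/2})$, the density of $n^{1/4}\zeta$ is therefore
$$p_Z(z)\Big(1+\frac{2-\nu}2\,n^{-1/4}z\Big).$$

Proposition 9 contributes a further error of $O(n^{-1/2})$, and removing the smoothing moves the variable by $O(n^{-3/4})$. Hence, uniformly in $z$,
$$
\mathbb P\Big(\frac{n-2N_1}{n^{3/4}}\le z\Big)-\mathbb P(Z\le z)=\frac{2-\nu}2\,n^{-1/4}\,\mathbb E\big[Z\mathbf 1_{\{Z\le z\}}\big]+O(n^{-1/2}).
$$
The absolute value of the expectation is largest at $z=0$, where it equals $\frac12\mathbb E|Z|$. $\square$
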